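\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tmpdiv}{div}
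\renewcommand{\div}{\tmpdiv}

\begin{document}

\title{A short calibration proof that adversarial training\\ approximates mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bungert, Laux, and Stinson showed that an iterated form of adversarial training approximates a weighted mean curvature flow of the decision boundary. We give a short, self-contained proof of this result. It rests on a maximum principle for one step of the scheme, obtained by testing the minimizer against a single competitor. The argument needs no convexity of the domain and no parabolic existence theory. We also correct the statement. For densities that are only $C^1$ the flow may not be unique, and convergence to a prescribed flow can then fail. We prove convergence for all $C^1$ densities under the stability property used in the original proof. This property is automatic if the gradient of the density is locally Lipschitz or satisfies Osgood's condition, and that condition is sharp.

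\medskip\noindent
\textbf{Keywords:} mean curvature flow, adversarial training, minimizing movements, calibrations, barriers

\noindent
\textbf{AMS subject classifications:} 53E10, 49Q20, 35B51, 68T05
\end{abstract}

\section{Introduction}

A classifier that performs well on clean data can often be fooled by very small perturbations of its input \cite{Sz}. The standard defence is \emph{adversarial training} \cite{GSS,Ma}, in which each data point is charged the worst loss within a distance $\eps>0$, the adversarial budget. For two classes with data distribution $\mu$ on $\Omega\times\{0,1\}$, this is the problem
\begin{equation}\label{eq:AT}
\inf_{A\subset\Omega}\ \mathbb E_{(x,y)\sim\mu}\Big[\sup_{\tilde x\in B(x,\eps)\cap\Omega}\abs{\one_A(\tilde x)-y}\Big].
\end{equation}

This problem is geometric in nature. In \cite{BGM} its objective was written as the usual risk plus $\eps$ times a nonlocal perimeter of $A$, and in \cite{BS} this perimeter was shown to $\Gamma$-converge to a weighted local one. A link with curvature motion for small $\eps$ was found in \cite{GM}. Bungert, Laux, and Stinson \cite{BLS} then turned \eqref{eq:AT} into a minimizing movements scheme modelled on \cite{ATW,LS,Ch}, in which $\eps$ is both the time step and the interaction range. Their main theorem says that on a convex domain the scheme converges to a weighted mean curvature flow up to the first singular time. Minkowski-type flows in which the two parameters are independent are studied in \cite{CMP,CMR,ACM}.

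The proof in \cite{BLS} adapts the method of Chambolle and Novaga \cite{CN}. A barrier function is built in a tube around the interface and compared with the minimizer of one step. This requires control of the minimizer near the edge of the tube, which comes from a long construction of barriers for conical data. Convexity of the domain is used there.

The \textbf{main contribution} of this paper is a proof that needs no such boundary control. We cut off the normal of a smooth barrier set to get a vector field $\xi$ on all of $\Omega$, and use $x\pm\eps\xi(x)$ as trial points in the suprema and infima that define the energy. Two pointwise inequalities then show that truncating the minimizer outside the barrier set lowers its energy, unless there was nothing to truncate (Proposition~\ref{prop:max}). The cutoff causes an error of order $\eps$, but only where the distance to the interface is of order one, so it cannot change any sign. We thus dispense with the cone barriers, the localized minimization problems, both comparison principles, and the analysis of maximizers of smooth functions on $\eps$-balls. Parallel sets replace the solutions of perturbed flow equations. No result of \cite{BLS} is used.

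One \textbf{correction} to the statement is unavoidable. In \cite{BLS} the densities are only assumed to be $C^1$, so the drift in the flow equation is only continuous. Two smooth flows can then start from the same Bayes classifier (Proposition~\ref{prop:sharp}), and the scheme cannot converge to both. The proof in \cite{BLS} ends by asserting that the flow can be approximated by strict barriers from both sides, and this is the step that can fail. We call a flow with this property \emph{stable}. Our theorem covers all stable flows for all $C^1$ densities, and hence every case which that proof reaches. We also prove stability under the optimal condition on the modulus of continuity of the gradient of the density.

Several ingredients have a history. Trapping the scheme between sub- and superflows is the strategy of \cite{Ch,CN,BLS}. Lemma~\ref{lem:p} is a version, for a general vector field, of the pushforward computation in \cite[Propositions 3.4 and 3.5]{BLS}. One-sided calibrations appear in \cite{DP}, and calibrations for nonlocal perimeters in \cite{Ca,Pa}. For the present type of energy, much more general dual objects are developed in \cite{CMR,BSch}. Cut-off normal fields are a standard tool in weak-strong uniqueness proofs \cite{FHLS}, and barriers made from the signed distance function are classical, see \cite{Be}. What we add is the global maximum principle and the observation that it suffices for convergence.

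\textbf{Organization of the paper.} Section~\ref{sec:setting} describes the scheme and states the results. Section~\ref{sec:TV} contains the maximum principle. In Section~\ref{sec:conv} we deduce convergence and discuss stability.

\textbf{Notation.} Throughout, $\Omega\subset\R^N$ is a bounded domain and $B_x:=B(x,\eps)\cap\Omega$, where $B(x,\eps)$ is the open ball. We write $a^+:=\max\{a,0\}$ and $\abs{A}$ for Lebesgue measure. With $d_H$ the Hausdorff distance, we set
\[
D(A,A'):=d_H(A,A')+\abs{A\triangle A'}.
\]
Numbered references to \cite{BLS} follow the arXiv version.

\section{From the training scheme to the flow}\label{sec:setting}

Let $\rho_i:=\mu(\cdot\times\{i\})$ for $i=0,1$ and $\rho:=\rho_0+\rho_1$. The following standing assumption is that of \cite{BLS}.

\begin{assumption}[The densities]\label{ass}
The measures $\rho_0,\rho_1$ have Lebesgue densities in $C^1(\Omega)$, denoted by the same symbols, and $c_\rho<\rho<c_\rho^{-1}$ in $\Omega$ for some $c_\rho>0$.
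\end{assumption}

\subsection{The minimizing movements scheme}

For $u\in L^2(\Omega)$ put $Mu(x):=\esssup_{B_x}u$ and $mu(x):=\essinf_{B_x}u$. The adversarial total variation, and the energy of one step with datum $f\in L^2(\Omega)$, are
\begin{align*}
\TV_\eps(u)&:=\frac1\eps\int_\Omega(Mu-u)\de\rho_0+\frac1\eps\int_\Omega(u-mu)\de\rho_1,\\
\F_f(u)&:=\frac1{2\eps}\int_\Omega\abs{u-f}^2\de\rho+\TV_\eps(u).
\end{align*}
Both integrands in $\TV_\eps$ are nonnegative almost everywhere. The number $Mu(x)$ is the supremum of the averages of $u$ over closed balls in $B_x$, so it is convex and lower semicontinuous in $u$. The same holds for $-mu(x)$. By Fatou's lemma, $\F_f$ is lower semicontinuous on $L^2(\Omega)$. It is also strictly convex, coercive, and finite at $0$, so it has a unique minimizer.

As in \cite{BLS}, a measurable subset of $\Omega$ is represented by its points of density one in $\Omega$. Inclusions up to null sets are then true inclusions, and open sets with $C^2$-boundary represent themselves. For $\emptyset\ne A\subsetneq\Omega$ let
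\[
d_A:=\dist(\cdot,\Omega\setminus A)-\dist(\cdot,A).
\]
This signed distance is positive inside $A$, and $A\subset A'$ implies $d_A\le d_{A'}$. The scheme starts from a Bayes classifier $A_0$, that is, a solution of \eqref{eq:AT} without perturbations, and reads
\begin{equation}\label{eq:scheme}
\boxed{\quad A_{k+1}:=S_\eps(A_k),\qquad S_\eps(A):=\{w>0\},\qquad w:=\argmin_{u\in L^2(\Omega)}\F_{d_A}(u).\quad}
\end{equation}
We set $A_\eps(t):=A_k$ for $t\in[k\eps,(k+1)\eps)$. The limiting motion has velocity
\begin{equation}\label{eq:flow}
\boxed{\quad V=-\frac1\rho\div(\rho\nu)=H-\nabla\log\rho\cdot\nu\quad}
\end{equation}
in the direction of the inner normal $\nu$, where $H$ is the mean curvature. We express it through the signed distance, in the regularity class of \cite[Definition 2]{BLS}.

\begin{definition}[Flows, subflows, and superflows]\label{def:flow}
A \emph{regular evolution} is a family of nonempty open sets $E(t)\subset\subset\Omega$, $t\in[0,T]$, with $C^2$-boundary such that
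\[
d(x,t):=\dist(x,\R^N\setminus E(t))-\dist(x,E(t))
\]
is continuous on $\R^N\times[0,T]$, and $\partial_td,\nabla d,\nabla^2d$ exist and are continuous in a relative neighborhood of $\{d=0\}$. Its \emph{residual} is
\[
R:=\partial_td-\frac1\rho\div(\rho\nabla d).
\]
The evolution is a \emph{flow} if $R=0$ on $\{d=0\}$, a \emph{subflow} if $R>0$ there, and a \emph{superflow} if $R<0$ there.
\end{definition}

Note that $d(\cdot,t)=d_{E(t)}$ in $\Omega$. Since $\nu=\nabla d$ and $V=-\partial_td$, flows are the classical solutions of \eqref{eq:flow}.

\subsection{Main result}

\begin{definition}[Stability]\label{def:stable}
A flow $A(t)$, $t\in[0,T]$, is \emph{stable} if for each $\sigma>0$ there are a superflow $E^-$ and a subflow $E^+$ on $[0,T]$ with
\[
E^-(0)\subset A(0)\subset E^+(0)\qquad\text{and}\qquad\sup_{t\in[0,T]}D(E^\pm(t),A(t))\le\sigma.
\]
\end{definition}

This is a property of \eqref{eq:flow} alone and does not involve the scheme. By a \emph{modulus} we mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $\nabla\rho$ has modulus $\omega$ if $\abs{\nabla\rho(x)-\nabla\rho(y)}\le C_K\,\omega(\abs{x-y})$ on each compact $K\subset\Omega$. Osgood's condition \cite{Os} is
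\begin{equation}\label{eq:osgood}
\int_0^1\frac{\de s}{\omega(s)}=\infty.
\end{equation}
It holds for $\omega(s)=s$, that is, in the locally Lipschitz case.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded domain and let Assumption~\ref{ass} hold. Let $A_0\subset\subset\Omega$ have $C^2$-boundary, and let $t\mapsto A(t)$ be a flow starting from $A_0$ with first singular time $T_*$.
\begin{enumerate}
\item[(i)] If $T<T_*$ and the flow is stable on $[0,T]$, then
\[
\lim_{\eps\to0}\ \sup_{t\in[0,T]}\Big(d_H(A_\eps(t),A(t))+\abs{A_\eps(t)\triangle A(t)}\Big)=0.
\]
\item[(ii)] If $\nabla\rho$ is locally Lipschitz, or has any modulus satisfying \eqref{eq:osgood}, then the flow is stable on $[0,T]$ for every $T<T_*$. Hence $A_\eps$ converges to $A$ in $L^\infty_{\rm loc}([0,T_*);L^1(\Omega))$ and, locally uniformly in time, in the Hausdorff distance.
\end{enumerate}
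\end{theorem}

The stability hypothesis in (i) cannot be dropped, and the condition in (ii) cannot be relaxed to any other modulus.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\omega$ be a modulus violating \eqref{eq:osgood}. On $\Omega=B(0,2)$ there are densities satisfying Assumption~\ref{ass}, with $\nabla\rho$ of modulus $\omega$, such that $A_0=B(0,1)$ is the Bayes classifier and two different flows start from $A_0$. For $\omega(s)=2\sqrt s$ both flows are $C^\infty$ in space and time.
\end{proposition}

\begin{remark}[Comparison with the original statement]
Theorem~1 of \cite{BLS} asserts the conclusion of (i) for convex $\Omega$ without a stability hypothesis. By Proposition~\ref{prop:sharp}, it is false when read literally. Stability is the property invoked in the last paragraph of its proof. That convexity is unnecessary was anticipated in \cite[Remark 2.3]{BLS}. We never use that $A_0$ is a Bayes classifier.
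\end{remark}

\section{A maximum principle for the total variation}\label{sec:TV}

Let $\xi\in C^1_c(\Omega;\R^N)$ with $\abs\xi\le1$, and let $\eps\|\nabla\xi\|_\infty<1$. The maps
\[
\Gamma(x):=x+\eps\xi(x),\qquad\gamma(x):=x-\eps\xi(x)
\]
are $C^1$-diffeomorphisms of $\R^N$ which fix every point outside the support of $\xi$. In particular, they map $\Omega$ onto itself. Define $p\in C_c(\Omega)$ by
\begin{equation}\label{eq:pdef}
\eps p:=\Big(\frac{\rho_0}{\det\nabla\Gamma}\circ\Gamma^{-1}-\rho_0\Big)+\Big(\rho_1-\frac{\rho_1}{\det\nabla\gamma}\circ\gamma^{-1}\Big).
\end{equation}
A change of variables gives, for all $\varphi\in L^2(\Omega)$,
\begin{equation}\label{eq:p}
\eps\int_\Omega p\varphi\de x=\int_\Omega(\varphi\circ\Gamma-\varphi)\de\rho_0+\int_\Omega(\varphi-\varphi\circ\gamma)\de\rho_1.
\end{equation}

\begin{lemma}\label{lem:p}
As $\eps\to0$ we have $p=-\div(\rho\xi)+o(1)$ uniformly in $\Omega$. The error is uniform over any family of fields $\xi$ that are supported in one compact set $K\subset\Omega$ and have uniformly bounded, equicontinuous gradients.
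\end{lemma}

\begin{proof}
Both $p$ and $\div(\rho\xi)$ vanish outside $K$. For $y=\Gamma(x)\in K$ we have $\abs{x-y}\le\eps$, so that, uniformly,
\[
\rho_0(x)=\rho_0(y)-\eps\nabla\rho_0(y)\cdot\xi(y)+o(\eps),\qquad\det\nabla\Gamma(x)=1+\eps\div\xi(y)+o(\eps).
\]
Hence the first bracket in \eqref{eq:pdef} is $-\eps\div(\rho_0\xi)+o(\eps)$. The same computation with $-\xi$ and $\rho_1$ shows that the second is $-\eps\div(\rho_1\xi)+o(\eps)$.
\end{proof}

We say that $\xi$ \emph{calibrates} a Borel set $E\subset\Omega$ at scale $\eps$ if for all $x\in\Omega$
\begin{equation}\label{eq:cal}
B_x\cap E\neq\emptyset\ \Longrightarrow\ \Gamma(x)\in E,\qquad\qquad B_x\setminus E\ne\emptyset\ \Longrightarrow\ \gamma(x)\notin E.
\end{equation}
In words, whenever the adversary can reach $E$ or its complement, following $\xi$ or $-\xi$ achieves this. The next proposition is the only place where the minimality of $w$ is used.

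\begin{proposition}[Maximum principle]\label{prop:max}
Suppose that $\xi$ calibrates $E$ at scale $\eps$. Let $f\in L^2(\Omega)$, let $w$ minimize $\F_f$, and let $c\in\R$.
\begin{enumerate}
\item[(a)] If $f-\eps p/\rho\le c$ on $\Omega\setminus E$, then $w\le c$ almost everywhere on $\Omega\setminus E$.
\item[(b)] If $f-\eps p/\rho\ge c$ on $E$, then $w\ge c$ almost everywhere on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $(w,f,c,E,\xi,\rho_0,\rho_1)$ by $(-w,-f,-c,\Omega\setminus E,-\xi,\rho_1,\rho_0)$ preserves minimality and \eqref{eq:cal}, and turns $p$ into $-p$. So it suffices to prove (a). Subtracting $c$ from $f$ and $w$, we may take $c=0$. Set
\[
\varphi:=w^+\one_{\Omega\setminus E},\qquad u:=w-\varphi.
\]
Thus $u=w$ on $E$ and $u=\min\{w,0\}$ outside $E$. We must show that $\varphi=0$.

\emph{Step 1 (Two pointwise inequalities).} We claim that almost everywhere
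\begin{equation}\label{eq:pointwise}
Mu\le Mw-\varphi\circ\Gamma,\qquad mu\ge mw-\varphi\circ\gamma.
\end{equation}
Since $\Gamma$ and $\gamma$ are diffeomorphisms, $\Gamma(x)$ and $\gamma(x)$ are Lebesgue points of $w$ for almost every $x$. Fix such an $x$. The set $B_x$ has positive density at both points, so
\[
w(\Gamma(x))\le Mw(x),\qquad w(\gamma(x))\ge mw(x).
\]

If $\varphi(\Gamma(x))=0$, the first inequality in \eqref{eq:pointwise} follows from $u\le w$. Otherwise $\Gamma(x)\notin E$ and $\varphi(\Gamma(x))=w(\Gamma(x))$. By \eqref{eq:cal}, the set $B_x$ then misses $E$, and so
\[
Mu(x)\le0\le Mw(x)-\varphi(\Gamma(x)).
\]

If $B_x\subset E$, the second inequality holds because $u=w$ on $B_x$ and $\varphi\ge0$. Otherwise $\gamma(x)\notin E$ by \eqref{eq:cal}, so $\varphi(\gamma(x))=w(\gamma(x))^+\ge(mw(x))^+$. As $u\ge\min\{w,0\}$ everywhere, we get
\[
mu(x)\ge\min\{mw(x),0\}=mw(x)-(mw(x))^+\ge mw(x)-\varphi(\gamma(x)).
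\]

\emph{Step 2 (Comparison of energies).} We insert \eqref{eq:pointwise} into the definition of $\TV_\eps(u)$ and use \eqref{eq:p}. This gives
\[
\TV_\eps(u)\le\TV_\eps(w)-\int_\Omega p\varphi\de x,
\]
where $\TV_\eps(w)<\infty$ by minimality. Wherever $\varphi>0$ we have $w=\varphi$ and $u=0$. Hence $\abs{u-f}^2-\abs{w-f}^2=2f\varphi-\varphi^2$ in all of $\Omega$, and
\[
0\le\eps\big(\F_f(u)-\F_f(w)\big)\le\int_\Omega\Big(f-\frac{\eps p}\rho\Big)\varphi\de\rho-\frac12\int_\Omega\varphi^2\de\rho\le-\frac12\int_\Omega\varphi^2\de\rho.
\]
Therefore $\varphi=0$ almost everywhere.
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

The maximum principle shows that the scheme cannot cross a subflow or a superflow. Only Assumption~\ref{ass} is needed for this.

\begin{theorem}[Barriers]\label{thm:barrier}
For every subflow $E(t)$, $t\in[0,T]$, there is $\eps_0>0$ such that for all $\eps<\eps_0$, all $t\in[\eps,T]$, and all $\emptyset\ne A\subsetneq\Omega$,
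\[
A\subset E(t-\eps)\quad\Longrightarrow\quad S_\eps(A)\subset E(t).
\]
For a superflow the same is true with both inclusions reversed.
\end{theorem}

We first recall three elementary facts about a regular evolution $E(t)$. By compactness, for small $r>0$ the tube $U:=\{\abs d\le3r\}$ is a compact subset of $\Omega\times[0,T]$ inside the neighborhood from Definition~\ref{def:flow}.

First, $\abs{\nabla d}=1$ in $U$, and so $\nabla^2d\,\nabla d=0$. The integral curves of $\nabla d$ are therefore straight lines. Suppressing $t$, we have
\begin{equation}\label{eq:lines}
d(x+s\nabla d(x))=d(x)+s,\qquad\nabla d(x+s\nabla d(x))=\nabla d(x)
\end{equation}
whenever $\abs{d(x)}<3r$ and $\abs{d(x)+s}<3r$.

Second, for $\abs s<3r$,
\begin{equation}\label{eq:parallel}
\text{the parallel set }\{d(\cdot,t)>s\}\text{ has signed distance }d(\cdot,t)-s.
\end{equation}
Indeed, $\dist(x,\{d=s\})\ge\abs{d(x)-s}$ because $d$ is $1$-Lipschitz. Equality holds by \eqref{eq:lines} if $\abs{d(x)}<3r$. From any other $x$, one first follows a shortest segment towards $\partial E(t)$ until $\abs s<\abs d<3r$.

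Third, there is a function $\theta$ with $\theta(\sigma)\to0$ as $\sigma\to0$ such that, for all $t$ and all $\emptyset\ne G\subsetneq\Omega$,
\begin{equation}\label{eq:close}
\sup_\Omega\abs{d_G-d(\cdot,t)}\le\sigma\quad\Longrightarrow\quad D(G,E(t))\le\theta(\sigma).
\end{equation}
Indeed, the hypothesis gives $d_H(G,E(t))\le\sigma$ and $G\triangle E(t)\subset\{\abs{d(\cdot,t)}\le\sigma\}$. The volume of the last set is upper semicontinuous in $t$ and decreases to $0$ with $\sigma$. By Dini's theorem it does so uniformly in $t$.

Before proving Theorem~\ref{thm:barrier}, we derive the convergence statement from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\sigma>0$ and take $E^\pm$ from Definition~\ref{def:stable}. For small $\eps$, Theorem~\ref{thm:barrier} and induction on $k$ give
\[
E^-(k\eps)\subset A_k\subset E^+(k\eps)\qquad\text{whenever }k\eps\le T.
\]
In particular $\emptyset\neq A_k\ne\Omega$, so each step is well defined. These inclusions imply
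\[
D(A_k,A(k\eps))\le D(E^-(k\eps),A(k\eps))+D(E^+(k\eps),A(k\eps))\le2\sigma.
\]
By \eqref{eq:close} and the uniform continuity of $d$, we have $D(A(k\eps),A(t))\to0$ as $\eps\to0$, uniformly for $t\in[0,T]$ and $k=\lfloor t/\eps\rfloor$. Thus $\limsup_{\eps\to0}\sup_{t\in[0,T]}D(A_\eps(t),A(t))\le2\sigma$, and $\sigma$ was arbitrary.
\end{proof}

\subsection{Barriers}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Decreasing $r$, we find $\delta>0$ such that $R\ge\delta$ in $U$ for a subflow, and $R\le-\delta$ in $U$ for a superflow. All error terms below are uniform in $x$ and $t$, and none depends on $A$.

\emph{Step 1 (The calibration).} Choose $\chi\in C_c^1((-2r,2r);[0,1])$ with $\chi=1$ on $[-r,r]$. For $t\in[\eps,T]$ let
\[
\xi:=\chi(d(\cdot,t))\,\nabla d(\cdot,t),
\]
extended by zero. Since $U$ is compact, these fields form a family as in Lemma~\ref{lem:p}. For $\eps<r$, \eqref{eq:lines} gives, with $d=d(\cdot,t)$,
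\[
d\circ\Gamma=d+\eps\chi(d),\qquad d\circ\gamma=d-\eps\chi(d).
\]
If $B_x$ meets $E(t)=\{d>0\}$, then $d(x)>-\eps$. So either $d(x)>0$ or $\chi(d(x))=1$, and in both cases $d(\Gamma(x))>0$. In the same way, if $B_x$ meets $\{d\le0\}$, then $d(x)<\eps$ and $d(\gamma(x))\le0$. Thus $\xi$ calibrates $E(t)$ at scale $\eps$.

\emph{Step 2 (Expansion).} Let $g:=d(\cdot,t-\eps)-\eps p/\rho$. By Lemma~\ref{lem:p}, $p$ is bounded uniformly for small $\eps$. The uniform continuity of $d$ therefore gives
\begin{equation}\label{eq:far}
g=d(\cdot,t)+o(1)\qquad\text{in }\Omega.
\end{equation}
If $\abs{d(x,t)}\le r$, then $\{x\}\times[t-\eps,t]\subset U$ for small $\eps$, and $\div(\rho\xi)=\div(\rho\nabla d)$ at $(x,t)$. A Taylor expansion in time and Lemma~\ref{lem:p} yield
\begin{equation}\label{eq:near}
g=d(\cdot,t)-\eps R(\cdot,t)+o(\eps)\qquad\text{in }\{\abs{d(\cdot,t)}\le r\}.
\end{equation}

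\emph{Step 3 (Conclusion).} Let $w$ minimize $\F_{d_A}$. For a subflow and small $\eps$, we have $g\le-\eps\delta/2$ on $\{-r\le d(\cdot,t)\le0\}$ by \eqref{eq:near}, and $g\le-r/2$ on $\{d(\cdot,t)<-r\}$ by \eqref{eq:far}. If $A\subset E(t-\eps)$, then $d_A\le d(\cdot,t-\eps)$, and so
\[
d_A-\eps p/\rho\le g\le0\qquad\text{on }\Omega\setminus E(t).
\]
By Proposition~\ref{prop:max}(a), $w\le0$ almost everywhere outside $E(t)$. This means $S_\eps(A)\subset E(t)$.

For a superflow, the same two estimates give $g\ge c:=\frac12\min\{\eps\delta,r\}$ on $E(t)$. If $A\supset E(t-\eps)$, then $d_A-\eps p/\rho\ge g\ge c$ on $E(t)$. By Proposition~\ref{prop:max}(b), $w\ge c>0$ almost everywhere on $E(t)$, so $S_\eps(A)\supset E(t)$.
\end{proof}

\begin{remark}[Consistency and monotonicity]
The choice $A=E(t-\eps)$ gives the consistency statement of \cite[Theorem 2]{BLS} on every bounded domain. The other half of that theorem, monotonicity of $S_\eps$, is not needed here.
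\end{remark}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $T<T_*$, and let $d,R,r,\theta$ belong to the flow $A(t)$ on $[0,T]$.

\emph{Step 1 (The residual near the interface).} We claim that for some $L>0$
\begin{equation}\label{eq:residual}
\abs R\le L\,\omega(\abs d)\qquad\text{in }\{\abs d<3r\}.
\end{equation}
By continuity we may assume $0<t<T$. Let $y:=x-d(x,t)\nabla d(x,t)$. By \eqref{eq:lines}, $y\in\partial A(t)$ and $\nabla d(y,t)=\nabla d(x,t)$. Differentiating this identity in $x$ and using $\nabla^2d\,\nabla d=0$, we obtain
\[
\nabla^2d(x,t)=\nabla^2d(y,t)-d(x,t)\,\nabla^2d(y,t)\nabla^2d(x,t).
\]
Hence $\abs{\Delta d(x,t)-\Delta d(y,t)}\le C\abs{d(x,t)}$. Next, with $x$ and $y$ fixed, we have $\abs{d(x,\tau)-d(y,\tau)}\le\abs{x-y}$ for all $\tau$, with equality at $\tau=t$. Hence $\partial_td(x,t)=\partial_td(y,t)$. Since $R(y,t)=0$, it follows that
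\[
\abs{R(x,t)}\le C\abs{d(x,t)}+\abs{\nabla\log\rho(x)-\nabla\log\rho(y)}.
\]
This proves \eqref{eq:residual}, because $\abs{x-y}=\abs{d(x,t)}$ and, by concavity, $s\le C\omega(s)$ on $[0,3r]$.

\emph{Step 2 (Parallel sets).} Let $0<\sigma<r$. By \eqref{eq:osgood}, the equation
\[
\int_{\eta(t)}^\sigma\frac{\de s}{\omega(s)}=2L(T-t)
\]
defines a $C^1$-function $\eta:[0,T]\to(0,\sigma]$ with $\eta'=2L\omega(\eta)$. In the Lipschitz case it is $\eta(t)=\sigma e^{-2L(T-t)}$. Set
\[
E^\pm(t):=\{d(\cdot,t)\pm\eta(t)>0\}.
\]
By \eqref{eq:parallel}, these are regular evolutions with signed distances $d\pm\eta$, and so with residuals $R\pm\eta'$. On their boundaries $\abs d=\eta$, and \eqref{eq:residual} gives $\abs R\le L\omega(\eta)<\eta'$. Thus $E^+$ is a subflow and $E^-$ is a superflow. Finally, $E^-(0)\subset A_0\subset E^+(0)$, and $D(E^\pm(t),A(t))\le\theta(\sigma)$ by \eqref{eq:close}. Since $\theta(\sigma)\to0$, the flow is stable, and convergence follows from part (i).
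\end{proof}

\subsection{Non-uniqueness}

The example transplants the classical failure of uniqueness for $a'=\sqrt{\abs a}$ to the radius of a ball. It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\rho$ be a positive probability density on $\Omega=B(0,2)$ that is smooth in $B(0,1)$ and satisfies, for some $\kappa>0$,
\[
\rho(x)=\kappa\abs x^{1-N}\exp\bigg(-\int_0^{(\abs x-1)^+}\omega(s)\de s\bigg)\qquad\text{for }\abs x\ge\tfrac12.
\]
Then $\rho\in C^1(\overline\Omega)$, and $\nabla\rho$ has modulus $\omega$ because $\omega$ is concave and hence subadditive. Put $\rho_1:=\rho/(1+\abs x^2)$ and $\rho_0:=\rho-\rho_1$. Assumption~\ref{ass} holds, and the Bayes classifier is $\{\rho_1>\rho_0\}=B(0,1)$.

The ball $B(0,a(t))$ has $d=a(t)-\abs x$. For $\abs x>\frac12$ we compute
\[
\frac1\rho\div(\rho\nabla d)=-\frac{N-1}{\abs x}-\frac x{\abs x}\cdot\nabla\log\rho=\omega\big((\abs x-1)^+\big).
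\]
So balls with radii in $(\frac12,2)$ form a flow exactly when $a'=\omega((a-1)^+)$. One solution with $a(0)=1$ is $a\equiv1$. Since \eqref{eq:osgood} fails, a second is defined by $\int_0^{a(t)-1}\de s/\omega(s)=t$, up to the time when $a=2$. For $\omega(s)=2\sqrt s$ it is $a(t)=1+t^2$. The two flows differ at every positive time, whereas the sets $A_\eps(t)$ are uniquely determined by \eqref{eq:scheme}. The scheme therefore fails to converge to at least one of them.
\end{proof}

\end{document}
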